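\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,etoolbox}
\usepackage[margin=30mm]{geometry}

\newtheorem{TheoremI}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\AtBeginEnvironment{proof}{\setcounter{Claim}{0}}
\numberwithin{equation}{section}

\newcommand{\Mon}{\mathfrak C}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}

\title{Weak monotonicity in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the weak monotonicity theorem of Moconja and Tanovi\'c from one variable to any number of variables. The image of a tuple of weakly o-minimal types in a definable linear order splits into finitely many lexicographic layers, each governed by a single variable, provided that none of the types is valued, that is, carries a definable ultrametric with infinitely many levels. Conversely, every valued type yields a counterexample in two variables. As a consequence, we determine the weakly quasi-o-minimal theories in which every interpretable linear order is lexicographic.
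\end{abstract}

\maketitle

\section{Introduction}

A definable unary function in an o-minimal structure is piecewise constant or strictly monotone \cite{PS}. Macpherson, Marker and Steinhorn \cite{MMS} proved a local form of this statement for weakly o-minimal theories. The global form is due to Moconja and Tanovi\'c, first for weakly quasi-o-minimal theories \cite{MT1} and then for a single type in an arbitrary theory \cite{MT}.

Let $\Mon$ be a monster model of a complete theory $T$. A type $p\in S(A)$ is \emph{weakly o-minimal} if its locus has a relatively $A$-definable linear order in which every relatively definable subset has finitely many convex components. Let $f$ be a relatively $A$-definable map from this locus to an $A$-definable linear order $D$. By \cite[Theorem 1]{MT}, $f$ becomes increasing after the order of $D$ is reversed inside the classes of finitely many nested $A$-definable convex equivalence relations. Thus the image of $f$ consists of finitely many lexicographic layers, and $f$ is monotone on each of them.

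In several variables, lexicographic descriptions have been obtained in the following settings.
\begin{itemize}
\item (Onshuus and Steinhorn \cite{OS}) In an o-minimal structure $M$ that eliminates imaginaries, a definable linear order is a finite union of sets that embed definably in lexicographic powers of $M$.
\item (Ramakrishnan \cite{Ram}) If $M$ also defines an order-reversing injection, then a definable linear order of dimension $n$ embeds definably, as a whole, in the lexicographic power $M^{2n+1}$.
\item (Pakhomov and Zapryagaev \cite{PZ}) A linear order definable in a model of Presburger arithmetic embeds definably in a lexicographic power of that model.
\item (Boja\'nczyk, Kiefer and Lhote \cite{BKL}) An order that is first-order definable in a product of linear orders has a dominating coordinate on each type.
\end{itemize}
The local behaviour of functions of several variables in weakly o-minimal fields is studied in \cite{AHHJP}. We know of no global description for weakly o-minimal theories or types. We give one here, and we find the exact condition on a type under which it holds for all tuples of its realizations.

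\smallskip
We fix the following setting. Call $a=(a_1,\dots,a_n)$ a \emph{weakly o-minimal tuple} over $A$ if every $p_i=\tp(a_i/Aa_{<i})$ is weakly o-minimal. This holds, for instance, if every $\tp(a_i/A)$ is weakly o-minimal. For each $i$ fix an $Aa_{<i}$-definable linear order $(X_i,<_i)$ that contains $p_i(\Mon)$ and witnesses its weak o-minimality. Let $p=\tp(a/A)$, let $(D,<)$ be an $A$-definable linear order in $\Mon^{eq}$, and let $f$ be an $A$-definable function into $D$ whose domain contains $p(\Mon)$. Put $d=f(a)$ and $Q=f(p(\Mon))$.

Let $F$ and $F'$ be $A$-definable convex equivalence relations on $D$ with $F\subsetneq F'$ on $Q$, and put $L=[d]_{F'}\cap Q$. We call the order $L/F$ the \emph{layer} between $F$ and $F'$; the other $F'$-classes give conjugate orders. An \emph{$i$-slice} is a subset $Z\ni a$ of the domain of $f$, definable over $A$, $a_{<i}$ and the imaginary $[d]_{F'}$, on which $x_{<i}=a_{<i}$ and $x_i\in X_i$. For $y\in D$ put
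\[Z(y)=\{x_i\mid x\in Z,\ f(x)\leqslant y\}.\]
These are the sublevel sets of the function of $x_i$ obtained from $f$ by freezing the earlier variables and taking the infimum over the later ones.

\begin{Definition}
The variable $x_i$ \emph{governs} the layer $L/F$ if the following holds after possibly reversing $<_i$, $<$, or both. There are an $i$-slice $Z$ and a family $(g(y)\mid y\in L)$ of initial parts of the $i$-th projection of $Z$, defined by one formula over the same parameters, such that for all $y,y',y''\in L$:
\begin{enumerate}[(G1)]
\item $g(y)\subsetneq g(y')$ if and only if $[y]_F<[y']_F$;
\item $Z(y)\subseteq g(y)\subseteq Z(y'')$ whenever $[y]_F<[y']_F<[y'']_F$.
\end{enumerate}
\end{Definition}

By (G1), the layer embeds definably in the cuts of one coordinate axis. By (G2), the embedding inverts the function of $x_i$ just described, so that function is monotone at the scale of the layer.

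We call a type \emph{valued} if a definable chain of equivalence relations induces infinitely many invariant relations on one of its complete extensions (Definition \ref{def:valued}). The basic example is the chain $v(x-y)>\gamma$ in a real closed valued field.

\begin{TheoremI}[Lexicographic monotonicity]\label{T1}
Suppose that $n=1$ or that none of $p_1,\dots,p_n$ is valued. Then there are $A$-definable convex equivalence relations $F_0,\dots,F_m$ on $D$, whose restrictions to $Q$ increase strictly from equality to the full relation, such that for every $j<m$ the layer between $F_j$ and $F_{j+1}$ is governed by one of the variables.
\end{TheoremI}

The case $n=1$ is the weak monotonicity theorem (Remark \ref{rem:one}), and our proof uses that theorem as an input. One would like to drop the hypothesis for $n\geqslant2$ as well. This is impossible for every valued type.

\begin{TheoremI}\label{T2}
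Let $r_0\in S(A)$ be a valued type that is weakly o-minimal with respect to an $A$-definable order $(X,<)$. Then there are $B\supseteq A$, a pair $a$ of realizations of $r_0$, and a $B$-definable linear order on a set $D\subseteq X^2$ containing $a$, such that the conclusion of Theorem \ref{T1} fails over $B$ for $f=\mathrm{id}_D$ and $(X_1,<_1)=(X_2,<_2)=(X,<)$.
\end{TheoremI}

Recall that a theory with home sort $(M,<)$, where $M=\Mon$, is \emph{weakly quasi-o-minimal} if every definable subset of $M$ is a Boolean combination of convex sets and $\emptyset$-definable sets. Let $\overline M$ be the set of definable initial parts of $M$, ordered by inclusion. Call an $A$-definable linear order $D$ \emph{lexicographic over $A$} if it has $A$-definable convex equivalence relations $\mathrm{id}_D=F_0\subseteq\dots\subseteq F_m=D^2$ such that every $[y]_{F_{j+1}}/F_j$ has a definable strictly monotone map into $\overline M$. These maps may use further parameters.

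\begin{TheoremI}\label{T3}
For a weakly quasi-o-minimal theory $T$ the following are equivalent.
\begin{enumerate}[(1)]
\item No type in $S_1(T)$ is valued.
\item For all $A$, every $A$-definable linear order in $\Mon^{eq}$ is lexicographic over $A$.
\item Every definable linear order on a subset of $M^2$ is lexicographic over some set.
\end{enumerate}
\end{TheoremI}

Condition (1) holds if $T$ is rosy, binary or quasi-o-minimal. In particular, (2) holds in every o-minimal theory, with no group and no elimination of imaginaries. Under definable choice the layers assemble into one lexicographic embedding (Corollary \ref{cor:choice}), as in \cite{Ram,PZ}; we do not recover the bound $2n+1$. In real closed valued fields, (3) fails.

For valued types, each comparison is still decided by one variable, but the base must be allowed to depend on the pair compared.

\begin{TheoremI}\label{T4}
Make no further assumption on $p_1,\dots,p_n$, and let $y\neq y'$ belong to $Q$. Then there are $B\supseteq A$ with $y\equiv_By'$, an index $i$, and a $B$-definable monotone map $g$ from $D$ to the initial parts of an $A$-conjugate of $X_i$, such that $g(y)$ and $g(y')$ differ at a realization of the corresponding conjugate of $p_i$.
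\end{TheoremI}

Section \ref{S2} fixes notation and quotes what we need from \cite{MT}. Section \ref{S3} treats valued types. The main work is in Section \ref{S4}, where a convex equivalence relation defined with extra parameters is shown to refine an $A$-definable one, up to finite error. Theorems \ref{T1} and \ref{T4} are proved in Section \ref{S5}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

We work in $\Mon^{eq}$. ``Definable'' allows parameters, and parameter sets are small unless stated otherwise. A universal first-order property of a type-definable set holds, by compactness, on some definable superset. We will also use the following standard property of an $A$-invariant global type. If $B\supseteq A$ and $\bar t$ is a Morley sequence of the type over $Bxx'$, then
\begin{equation}\label{eq:inv}
x\equiv_Bx'\quad\text{implies}\quad x\equiv_{B\bar t}x'.
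\end{equation}

\subsection{Ordered types}

Let $(D,<)$ be an $A$-definable linear order and let $Q\subseteq D$ be the locus of a nonalgebraic complete type over $A$. An equivalence relation on $D$ is \emph{proper} if $Q$ meets more than one of its classes. For a family $\mathcal S$ of subsets of $D$, write $y\sim_{\mathcal S}y'$ if $(-\infty,y]$ and $(-\infty,y']$ meet the same members of $\mathcal S$. This is a convex equivalence relation, and it is definable if $\mathcal S$ is a definable family.

\begin{Lemma}\label{lem:chain}
\begin{enumerate}[(i)]
\item The $A$-invariant convex equivalence relations on $Q$ form a chain. If $F\subsetneq F'$ are two of them, then $[y]_{F'}/F$ has no endpoints and is dense or discrete.
\item Every relatively $A$-definable convex equivalence relation on $Q$ extends to an $A$-definable convex equivalence relation on $D$.
\end{enumerate}
\end{Lemma}
\begin{proof}
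(i) We argue as in \cite[Proposition 3.10]{MT}. Suppose that $y'\in[y]_F\smallsetminus[y]_{F'}$ and $z\in[y]_{F'}\smallsetminus[y]_F$, say with $y<y'$. Convexity gives $z<y$. An $A$-automorphism sending $z$ to $y$ sends $y$ to a point $z'>y$ of $[y]_{F'}\smallsetminus[y]_F$. The smaller of $y'$ and $z'$ then lies in both classes, which is absurd. The second assertion holds because the stabilizer of $[y]_{F'}$ acts transitively on it.

(ii) Extend the relation to a convex one on an $A$-definable superset of $Q$, let $\mathcal S$ be the family of its classes, and take $\sim_{\mathcal S}$.
\end{proof}

\begin{Definition}
A set $B$ is \emph{free} (for $Q$, over $A$) if every $AB$-definable initial part of $D$ contains $Q$ or is disjoint from $Q$.
\end{Definition}

The empty set is free, and so is every subset of a free set.

\begin{Lemma}\label{lem:free}
Let $B$ be free. Every nonempty $AB$-invariant subset of $Q$ is cofinal and coinitial in $Q$. If $K$ is a proper $AB$-definable convex equivalence relation on $D$ and $y\in Q$, then $Q$ has points on both sides of $[y]_K$.
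\end{Lemma}
\begin{proof}
Suppose that the locus of $\tp(y/AB)$ lies below some $y'\in Q$. Then so does an $AB$-definable set containing $y$, and the initial part it generates contradicts freeness. The other side is symmetric. If $[y]_K\cap Q$ were cofinal or coinitial in $Q$, it would be $AB$-invariant. It would then be both cofinal and coinitial, hence equal to $Q$.
\end{proof}

\subsection{Weakly o-minimal types}

\begin{Fact}[{\cite[Fact 2.13, Lemma 3.6, Proposition 3.10, Theorem 2(ii)]{MT}}]\label{fact}
Let $(P,<)$ be the locus of a nonalgebraic weakly o-minimal type over $A$.
\begin{enumerate}[(a)]
\item Complete extensions of the type are weakly o-minimal, and their loci are convex in $P$. The convex components of a relatively definable set are relatively definable, and so are the initial parts that they generate.
\item Every relatively $A$-definable equivalence relation on $P$ is convex.
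\item There are two $A$-invariant global extensions whose restrictions to each $AB$ define a final and an initial part of $P$, respectively. Elements of these parts are called \emph{right} and \emph{left generic} over $B$. For $s,t\in P$, $s$ is right generic over $t$ if and only if $t$ is left generic over $s$.
\item Let $h$ be a nonconstant relatively $A$-definable map from $P$ to an $A$-definable linear order. Then, after possibly reversing the order of $P$, there is a relatively $A$-definable convex equivalence relation $E\neq P^2$ such that $[t]_E<[t']_E$ implies $h(t)<h(t')$.
\end{enumerate}
\end{Fact}

We write $B\lhd t$ if $t$ is right generic over $B$. A \emph{Morley sequence} in $P$ is one in which each term is right generic over the earlier ones. The next lemma is the familiar choice of a lexicographically largest type.

\begin{Lemma}\label{lem:invariant}
Let $p$ be the type of a weakly o-minimal tuple over $A$, let $N\supseteq A$ be small or equal to $\Mon$, and let $\Sigma$ be a nonempty closed set of extensions of $p$ over $N$. Then some member of $\Sigma$ is fixed by all $A$-automorphisms that preserve $N$ and $\Sigma$.

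In particular, $p$ has an $A$-invariant global extension. If $Q=f(p(\Mon))$ is infinite, then the type of $Q$ has an $A$-invariant global extension that contains $y<y_0$ for all $y_0\in Q$.
\end{Lemma}
\begin{proof}
By Fact \ref{fact}(a), the extensions of a weakly o-minimal type over a given set are linearly ordered, and by compactness every nonempty closed set of them has a largest member. Choose $b$ realizing a member of $\Sigma$, in a larger model if necessary, so that $\tp(b_1/N)$ is as large as possible, then $\tp(b_2/Nb_1)$ is as large as possible, and so on. This rule determines $\tp(b/N)$, which is therefore fixed. For the last assertion, let $\Sigma$ consist of the global extensions of $p$ containing $f(x)<y_0$ for all $y_0\in Q$, and apply $f$.
\end{proof}

\section{Valued types}\label{S3}

\begin{Definition}\label{def:valued}
A type $q\in S(A)$, in any sort, is \emph{valued} if there are $B\supseteq A$, an extension $r\in S(B)$ of $q$, and a $B$-definable family $(E_\gamma\mid\gamma\in\Gamma)$ of equivalence relations on a $B$-definable superset of $r(\Mon)$, such that:
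\begin{enumerate}[(i)]
\item the family is linearly ordered by inclusion;
\item the relations $E_\gamma$ with $\gamma\in\Gamma\cap B$ have infinitely many restrictions to $r(\Mon)$.
\end{enumerate}
We apply the same word to the locus of $q$.
\end{Definition}

Clearly, a type with a valued extension is valued.

\begin{Remark}\label{rem:ramsey}
Let $(E_\gamma)$ be a $B$-definable family of equivalence relations. Suppose that those with $\gamma\in B$ induce an infinite chain on the locus of $\tp(b/B)$. Then there is a $Bb$-indiscernible sequence $\bar\gamma=(\gamma_k\mid k\in\mathbb Q)$ such that, for $k<l$, some realization of $\tp(b/B\bar\gamma)$ is $E_{\gamma_l}$-equivalent but not $E_{\gamma_k}$-equivalent to $b$. Indeed, for finite tuples of parameters this condition is type-definable over $Bb$ and passes to subtuples, so Ramsey's theorem and compactness apply. Any type satisfied by all the original parameters is satisfied by the $\gamma_k$.
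\end{Remark}

\begin{Example}
Let $T$ be weakly quasi-o-minimal.

(a) If $T$ is the theory of real closed valued fields, the type at $+\infty$ over a model is valued, as witnessed by the relations $v(x-y)>\gamma$.

(b) Suppose that, for every $B$ and $r\in S_1(B)$, all relatively $B$-definable equivalence relations on $r(\Mon)$ are relatively $\emptyset$-definable. Then no 1-type is valued: otherwise, by indiscernibility, all the $E_{\gamma_k}$ of Remark \ref{rem:ramsey} would agree on $\tp(b/B\bar\gamma)$. The supposition is condition (R) of \cite{MT2}. It is immediate for binary theories, and it is proved there for quasi-o-minimal ones.

(c) If $T$ is rosy, no 1-type is valued. Otherwise compactness gives arbitrarily long strictly decreasing chains $(E_\alpha)$ of relatively $B$-definable equivalence relations on some $\tp(b/B)$. The classes $e_\alpha=[b]_{E_\alpha}\in\dcl(Bb)$ satisfy $e_{\alpha+1}\notin\acl(Be_{\leqslant\alpha})$ by Lemma \ref{lem:chain}(i). This contradicts local character of thorn-independence \cite{Adler}.
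\end{Example}

\begin{Lemma}\label{lem:tuples}
\begin{enumerate}[(i)]
\item If $\tp(a/A)$ is not valued and $d\in\dcl(Aa)$, then $\tp(d/A)$ is not valued.
\item If $\tp(a/A)$ and $\tp(b/Aa)$ are not valued, then neither is $\tp(ab/A)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Every extension of $\tp(d/A)$ is the image of an extension of $\tp(a/A)$ under a definable map. Pull the chain back along this map.

(ii) Suppose that $\tp(ab/A)$ is valued. By Remark \ref{rem:ramsey} we may assume that a definable chain $(E_\gamma)$ has members $E_{\gamma_k}$, with $k\in\mathbb Q$ and $\gamma_k\in B$, that increase strictly on $\tp(ab/B)$. They have finitely many restrictions to the set of pairs $(a,b')$ with $b'\equiv_{Ba}b$. So these restrictions agree on an interval of indices, say $[0,1]$.

Let $e$ be the $E_{\gamma_1}$-class of $ab$. Any two realizations of $\tp(ab/Be)$ with the same first coordinate are $E_{\gamma_0}$-equivalent. By compactness, the same holds on a $Be$-definable set $Y\ni ab$. Hence the relations $E_\gamma\supseteq E_{\gamma_0}$ on $Y$ are pullbacks of a definable chain on the first projection of $Y$. For $k\in[0,1]$ the $E_{\gamma_k}$ are distinct on $\tp(ab/Be)$, so their images are distinct on $\tp(a/Be)$. Thus $\tp(a/A)$ is valued, a contradiction.
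\end{proof}

In the next two lemmas, $Q\subseteq D$ is the locus of a nonalgebraic complete type over $A$. The set $P$ is the locus of a nonalgebraic weakly o-minimal type over $A$, contained in an $A$-definable order $X$. Finally, $(K_t\mid t\in X)$ is an $A$-definable family of convex equivalence relations on $D$, not necessarily a chain. We write $[y]_t$ for the $K_t$-class of $y$.

\begin{Lemma}\label{lem:nest}
Suppose that, for some $B\supseteq A$ and $y\in Q$, the relations $K_t$ with $t\in P\cap B$ have infinitely many restrictions to the locus of $\tp(y/B)$. Then $Q$ is valued.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:chain}(i) and Remark \ref{rem:ramsey}, there is a $By$-indiscernible sequence $(t_k\mid k\in\mathbb Q)$ in $P$ such that the $K_{t_k}$ increase strictly on $r=\tp(y/B\bar t)$. Reversing $X$ if necessary, assume that the sequence increases.

For $k<l$, the class $[y]_{t_l}$ has points on both sides of $[y]_{t_k}$, so $[y]_{t_k}\subseteq[y]_{t_l}$ in $D$. Let $k<l<m$. By Fact \ref{fact}(a), every $t\in P\cap[t_l,t_m]$ has the same type as $t_l$ over $Ayt_k$, so $[y]_{t_k}\subseteq[y]_t$. By compactness this holds for all $t\in Y\cap[t_l,t_m]$, for some $A$-definable $Y\supseteq P$. By indiscernibility, one $Y$ works for all triples. Put
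\[E_s=\bigcap\{K_t\mid t\in Y,\ s\leqslant t\leqslant t_1\}.\]
This is a definable chain, and $K_{t_k}\subseteq E_{t_l}\subseteq K_{t_l}$ on $r(\Mon)$ for $k<l<1$. So it witnesses that $Q$ is valued.
\end{proof}

For $y,y'\in Q$, let $K_\infty(y,y')$ mean that $K_t(y,y')$ holds for some, equivalently every, $t$ with $yy'\lhd t$. This is an $A$-invariant convex equivalence relation on $Q$.

\begin{Lemma}\label{lem:limit}
If $Q$ is not valued, then $K_\infty$ is relatively $A$-definable.
\end{Lemma}
\begin{proof}
Let $y_0\in Q$, let $\bar t=(t_k\mid k\in\mathbb Q)$ be Morley over $Ay_0$, and let $r=\tp(y_0/A\bar t)$. If two of the $K_{t_k}$ differed on $r(\Mon)$, any two would, by indiscernibility. So by Lemma \ref{lem:nest} they all agree there.

Let $y,y'\models r$, and let $\bar s=(s_k\mid k\in\mathbb Q)$ be Morley over $A\bar tyy'$. Then $y\equiv_{A\bar t\bar s}y'$ by \eqref{eq:inv}, and the concatenation $\bar t\bar s$ is a Morley sequence over $Ay$ of order type $\mathbb Q$. The previous paragraph, applied to it, gives $K_{t_0}(y,y')\Leftrightarrow K_{s_0}(y,y')$. Hence $K_\infty$ agrees with $K_{t_0}$ on $r(\Mon)$.

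Every pair from $Q$ is $A$-conjugate to a pair from $r(\Mon)$. Therefore both $K_\infty$ and its complement in $Q^2$ are type-definable over $A$, and compactness finishes the proof.
\end{proof}

\section{Removing free parameters}\label{S4}

In this section, $a,f,D,Q$ are as in the introduction, $Q$ is infinite, and no $p_i$ is valued. By Lemma \ref{lem:tuples}, $Q$ is not valued.

\begin{Lemma}\label{lem:proper}
Let $P=p_1(\Mon)$ be infinite, let $X=X_1$, and let $(K_t\mid t\in X)$ be an $A$-definable family of convex equivalence relations on $D$. Suppose that every $t\in P$ is free and that $K_t$ is proper for $t\in P$. Then $K_\infty\neq Q^2$.
\end{Lemma}
\begin{proof}
Assume the contrary, so that
\begin{equation}\label{eq:full}
K_s(y,y')\quad\text{whenever } y,y'\in Q\text{ and }yy'\lhd s.
\end{equation}

Suppose first that every finite Morley sequence in $P$ is free. Let $y\in Q$ and let $(s_k\mid k<\omega)$ be Morley over $Ay$. Fix $k$. By Lemma \ref{lem:free}, there is $y'\equiv_{As_{\leqslant k}}y$ outside $[y]_{s_k}$. Moving $y'$ by an automorphism over $Ays_{\leqslant k}$, we may assume that $s_{>k}$ is Morley over $Ayy's_{\leqslant k}$. Then $y'\equiv_{A\bar s}y$ by \eqref{eq:inv}, and $y'\in[y]_{s_l}$ for all $l>k$ by \eqref{eq:full}. So the $K_{s_k}$ are distinct on $\tp(y/A\bar s)$, contrary to Lemma \ref{lem:nest}.

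Hence there is a shortest Morley sequence that is not free, of length $k\geqslant2$. Add its first $k-2$ terms to $A$, and replace $P$ by the set of right generic elements over them. We keep the set $Q$. It may cease to be a complete type, but the conclusions of Lemmas \ref{lem:free} and \ref{lem:invariant} persist. Now every $t\in P$ is free, and no pair $t\lhd s$ is free. We will show that $P$ is valued, which is a contradiction.

Put $P_t=\{s\in P\mid t\lhd s\}$; this is the locus of a weakly o-minimal type over $At$. There is an $A$-definable family $C(t,s)$ of initial parts of $D$ such that $\emptyset\neq C(t,s)\cap Q\neq Q$ whenever $t\lhd s$.

\begin{Claim}
After possibly reversing $D$ and complementing $C$, the following holds for $t\in P$, $y\in Q$ and $s\in P_t$. If $s$ is right generic in $P_t$ over $y$, then $y\in C(t,s)$. If $s$ is left generic in $P_t$ over $y$, then $y\notin C(t,s)$.
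\end{Claim}
\noindent\emph{Proof.}
Let $I_r$ be the set of $y\in Q$ that lie in $C(t,s)$ when $s$ is right generic over $y$. Define $I_l$ in the same way with left generic $s$. These are $At$-invariant initial parts of $Q$, so each is $\emptyset$ or $Q$. After a reversal we may assume that $I_r=Q$.

Let $s,s'\in P_t$, with $s'$ right generic over $ts$. We may take $s'$ generic also over a point of $Q\smallsetminus C(t,s)$, and then $C(t,s)\subsetneq C(t,s')$. But $s$ is left generic in $P_t$ over $s'$, so $I_l=Q$ would give the opposite strict inclusion. Thus $I_l=\emptyset$.\hfill$\blacksquare$

\smallskip
Fix $t\in P$, $y\in Q$ and $s^*$ with $ty\lhd s^*$. Every $s\in P_t$ with $s\geqslant s^*$ satisfies $y\in C(t,s)$. By compactness there is $\psi\in\tp(t,s^*/A)$ such that the same holds for all $s\in X$ with $s\geqslant s^*$ and $\psi(t,s)$. For arbitrary $t\in X$ and $y\in D$ define
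\[U_y(t)=\{s\in X\mid\psi(t,s)\wedge y\notin C(t,s)\}.\]
These sets increase with $y$. By Claim 1, and because all pairs $t\lhd s$ are conjugate, we have:
\begin{enumerate}[(U1)]
\item $U_y(t)$ meets $P_t$ for all $t\in P$ and $y\in Q$;
\item if $t\lhd s$, then $U_y(t)<s$ for all sufficiently small $y\in Q$.
\end{enumerate}
Let $\mathfrak q$ be the invariant global type at the lower end of $Q$ given by Lemma \ref{lem:invariant}.

\begin{Claim}
There are a definable initial part $W$ of $X$ with $\emptyset\neq W\cap P\neq P$, an element $u\in P$ left generic over the parameters of $W$, and $y\in Q$, such that $U_y(s)\subseteq W$ for all $s\in W\cap P$ with $s\geqslant u$.
\end{Claim}
\noindent\emph{Proof.}
Let $(t,s_1,s_2)$ be a Morley sequence. Choose $y_1,y_2\in Q$ such that both $C(t,s_1)$ and $C(t,s_2)$ contain $y_1$ and omit $y_2$. Let $s_3$ be right generic over all these elements. Let $R$ be the set of elements of $P_t$ that are left generic in $P_t$ over $s_3$. It is the locus of a complete type over $Ats_3$, and it contains $s_1$ and $s_2$.

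Let $E(s,s')$ say that $C(t,s)$ and $C(t,s')$ meet the same $K_{s_3}$-classes. By \eqref{eq:full}, $y_1$ and $y_2$ are $K_{s_3}$-equivalent, so $E(s_1,s_2)$ holds. By Lemma \ref{lem:free}, some $y_0\in Q$ lies below $[y_1]_{s_3}$. If $s$ is left generic in $P_t$ over $s_3y_0$, then $s\in R$, and $\neg E(s,s_1)$ by Claim 1. Thus $E$ is not full on $R$.

By Fact \ref{fact}(b) and Lemma \ref{lem:chain}(i), the set $J=[s_1]_E\cap R$ is convex and $s^-<J<s^+$ for some $s^-,s^+\in R$. So $J$ is a convex component of $[s_1]_E\cap P$. By Fact \ref{fact}(a) and compactness, there is a definable initial part $W$ of $X$ such that $W\cap P$ is the initial part generated by $J$.

Let $u$ be left generic in $P$ over everything chosen so far, and let $y$ realize $\mathfrak q$ over all of that and $u$. By (U2), $U_y(s_1)<s_2$. Take $s\in W\cap P$ with $s\geqslant u$. Then $u\leqslant s\leqslant s_1$ or $s\in J$.

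In the first case, $u\equiv_{As_2}s_1$, since both are left generic over $s_2$. So $u\equiv_{As_2y}s_1$ by \eqref{eq:inv}, and $s\equiv_{As_2y}s_1$ by convexity. Hence $U_y(s)<s_2\in W$.

In the second case, $s^-\equiv_{Ats_3y}s^+$ by \eqref{eq:inv}, so some automorphism $\sigma$ over $Ats_3y$ sends $s_1$ to $s$. It preserves $J$, so $U_y(s)<\sigma(s_2)\in J\subseteq W$.\hfill$\blacksquare$

\smallskip
By compactness, Claim 2 remains true with an $A$-definable $Y\supseteq P$ in place of $P$ in its last clause. Fix $u$. For $z\in D$, call an initial part $W'$ of $X$ \emph{$z$-closed} if $U_z(s)\subseteq W'$ for all $s\in W'\cap Y$ with $s\geqslant u$. This property persists when $z$ decreases.

Every $A$-conjugate $W'$ of $W$ is $z$-closed for some $z\in Q$. To see this, choose $u'<u$ left generic over the parameters of $W'$, and note that $(W',u')$ is conjugate to $(W,u)$.

Let $\mathcal W$ be an $A$-definable family of initial parts of $X$ that contains $W$. Let $E_z(x,x')$ say that $x$ and $x'$ belong to the same $z$-closed members of $\mathcal W$. This is an $Au$-definable chain of convex equivalence relations on $X$. For $x\in P$ with $x\geqslant u$, it has two properties.
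\begin{enumerate}[(a)]
\item For every $z\in Q$ there is $x'\in P_x$ with $E_z(x,x')$. Take $x'\in U_z(x)\cap P_x$, using (U1).
\item If $x'\in P_x$, then $\neg E_z(x,x')$ for all sufficiently small $z\in Q$. Indeed, $W$ separates some pair of the same type as $(x,x')$, so a conjugate of $W$ separates $x$ from $x'$.
\end{enumerate}

Choose $x,x_0$ with $u\lhd x$ and $ux\lhd x_0$. Recursively, let $z_k$ realize $\mathfrak q$ over $Auxx_{\leqslant k}z_{<k}$, and choose $x_{k+1}\in P_x$ with $E_{z_k}(x,x_{k+1})$ by (a). By (b) we have $\neg E_{z_k}(x,x_k)$, so $x<x_{k+1}<x_k$. By \eqref{eq:inv}, $x\equiv_{Au\bar z}x_0$. By convexity, all the $x_k$ realize $\tp(x/Au\bar z)$. The relations $E_{z_k}$ are therefore distinct on this type, and $P$ is valued.
\end{proof}

\begin{Proposition}\label{prop:descent}
Suppose that $c=a_{\leqslant k}$ is free, and let $K$ be a proper $Ac$-definable convex equivalence relation on $D$. Then there is a proper $A$-definable convex equivalence relation $F$ on $D$ such that every $K$-class meets only finitely many $F$-classes.
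\end{Proposition}
\begin{proof}
It suffices to treat $k=1$. Indeed, let $B=Aa_{<k}$ and let $Q'$ be the locus of $\tp(d/B)$. By Lemma \ref{lem:free}, $K$ is proper for $Q'$, and $a_k$ is free for $Q'$ over $B$. So the case $k=1$, applied over $B$, removes $a_k$, and we continue by induction.

Let $k=1$ and $P=p_1(\Mon)$. If $P$ is finite, it is a singleton, and $F=K$ works. Otherwise write $K=K_{a_1}$ for an $A$-definable family $(K_t)$ of convex equivalence relations. Let $\mathcal F$ be the set of proper $A$-definable convex equivalence relations on $D$. Call a pair $y<y'$ in $Q$ \emph{wide} if $[y,y']\cap Q$ meets infinitely many $F$-classes for every $F\in\mathcal F$. This is a type-definable condition over $A$.

\begin{Claim}
For $t\in P$, no $K_t$-class contains a wide pair.
\end{Claim}
\noindent\emph{Proof.}
Suppose that some class contains a wide pair, of type $\tau$ over $A$. For $\varphi\in\tau$, let $\mathcal S(\varphi,t)$ be the family of $K_t$-classes that contain a pair satisfying $\varphi$, and let $K_t^\varphi$ be $\sim_{\mathcal S(\varphi,t)}$. By Lemma \ref{lem:free}, $K^\varphi_t$ is proper for $t\in P$. By Lemmas \ref{lem:proper}, \ref{lem:limit} and \ref{lem:chain}(ii), $K^\varphi_\infty$ is the restriction of a member of $\mathcal F$.

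Let $(y,y')\models\tau$ and $yy'\lhd t$. The interval $[y,y']$ meets infinitely many $K^\varphi_\infty$-classes, hence infinitely many $K^\varphi_t$-classes. It therefore contains infinitely many members of $\mathcal S(\varphi,t)$. This holds for every $\varphi\in\tau$. By compactness, $[y,y']$ contains arbitrarily many realizations of $\tau$, each lying within one $K_t$-class, with these classes distinct. Two of them have the same type over any prescribed small set.

Start with $(y_0,y_0')\models\tau$. At stage $j$, let $B_j$ consist of $A$ and all the elements chosen so far, and take $t_j$ with $B_j\lhd t_j$. Choose realizations $(y_{j+1},y'_{j+1})$ and $(z_{j+1},z'_{j+1})$ of $\tau$ inside $[y_j,y_j']$ that lie within two different $K_{t_j}$-classes and have the same type over $B_jt_j$. By \eqref{eq:inv}, an automorphism $\sigma_j$ over $A\bar t$ sends the first pair to the second.

Take $y\in Q\cap\bigcap_j[y_j,y_j']$. Then $\sigma_j(y)$ is $K_{t_l}$-equivalent to $y$ for all $l<j$, but not for $l=j$. So the $K_{t_j}$ are distinct on $\tp(y/A\bar t)$, contrary to Lemma \ref{lem:nest}.\hfill$\blacksquare$

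\smallskip
The members of $\mathcal F$ form a chain on $Q$. By the claim and compactness, there are $F\in\mathcal F$ and $m<\omega$ such that the trace of each $K$-class on $Q$ meets at most $m$ classes of $F$. The same bound holds on an $A$-definable $Y\supseteq Q$. Replace $F$ by $\sim_{\mathcal S}$, where $\mathcal S$ consists of the traces of the $F$-classes on $Y$. This does not change $F$ on $Q$, and now every $K$-class meets at most $m+1$ classes of $F$ in $D$.
\end{proof}

\section{Monotonicity theorems}\label{S5}

We first produce the top layer. This is the analogue of Fact \ref{fact}(d) in several variables. The map $g$ is a generalized inverse of a monotone map into cuts; for such inverses in one variable, see \cite{Joh,AHHJP}.

\begin{Proposition}[Upper monotonicity]\label{prop:upper}
Under the hypothesis of Theorem \ref{T1}, suppose that $Q$ is infinite. Then there is a proper $A$-definable convex equivalence relation $F$ on $D$ such that $Q/F$ is governed by one of the variables.
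\end{Proposition}
\begin{proof}
The tuple $a$ is not free, since $d\in\dcl(Aa)$. Let $i$ be least such that $a_{\leqslant i}$ is not free, and put $c=a_{<i}$ and $P=p_i(\Mon)$. The locus of $\tp(d/Aca_i)$ is bounded on one side by a point of $Q$. After possibly reversing $D$, it is bounded below. By compactness there is an $Ac$-definable $i$-slice $Z_0$ such that, for all $t\in P$, the final part
\[H(t)=\{y\in D\mid f(x)\leqslant y\text{ for some }x\in Z_0\text{ with }x_i=t\}\]
satisfies $\emptyset\neq H(t)\cap Q\neq Q$. Since $c$ is free, $H$ is not constant on $P$.

The sets $H(t)$, ordered by reverse inclusion, form an $Ac$-definable linear order. Apply Fact \ref{fact}(d) and compactness. After possibly reversing $<_i$, we obtain an $Ac$-definable $Y\supseteq P$ contained in the $i$-th projection of $Z_0$, and an $Ac$-definable convex equivalence relation $E$ on $Y$ that is not full on $P$, such that
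\begin{equation}\label{eq:H}
[t]_E<_i[t']_E\quad\text{implies}\quad H(t)\supsetneq H(t').
\end{equation}
Let $Z=\{x\in Z_0\mid x_i\in Y\}$, so that $Z(y)=\{t\in Y\mid y\in H(t)\}$. Let $g_0(y)$ be the union of the $E$-classes that meet $Z(y)$. By \eqref{eq:H}, $g_0(y)$ is an initial part of $Y$ that increases with $y$. Moreover, for every $E$-saturated initial part $W$ of $Y$,
\begin{equation}\label{eq:W}
W\subsetneq g_0(y)\quad\text{implies}\quad W\subseteq Z(y).
\end{equation}

Let $K$ be the kernel of $g_0$. It is proper. Indeed, take $t,t'\in P$ with $[t]_E<_i[t']_E$. Then $t'\notin g_0(y)$ for $y\in Q\smallsetminus H(t)$, whereas $t'\in g_0(y)$ for $y\in Q\cap H(t')$.

For an $A$-definable convex equivalence relation $F$ on $D$, put $g_F(y)=\bigcup_{z\in[y]_F}g_0(z)$. Suppose that $g_F$ satisfies (G1) on $Q$. For $[y]_F<[y']_F<[y'']_F$ we then have
\[Z(y)\subseteq g_F(y)\subsetneq g_F(y')\subseteq g_0(y''),\]
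and (G2) follows from \eqref{eq:W}. So it remains to find a proper $F$ for which $g_F$ satisfies (G1). If $i=1$, take $F=K$. This settles the case $n=1$.

Let $i>1$, and take $F$ from Proposition \ref{prop:descent}. If $g_F(y)=g_F(y')$, then $g_0$ is constant on $\{z\mid[y]_F<[z]_F\leqslant[y']_F\}$. Hence the map induced by $g_F$ on $Q/F$ has finite convex fibers. There are three cases.

\emph{Case 1: $Q/F$ is dense.} Then the fibers are singletons, and (G1) holds.

\emph{Case 2: some proper $A$-definable convex equivalence relation $F'$ is strictly coarser than $F$ on $Q$.} Every $F'$-class that meets $Q$ meets infinitely many $F$-classes, so $g_0$ is not constant on it. Thus $g_{F'}$ satisfies (G1).

\emph{Case 3: $Q/F$ is discrete, and there is no such $F'$.} Pass to $D/F$, so that $Q$ is discrete and every proper $A$-definable convex equivalence relation is equality on $Q$. We show that $Q$ is the locus of a complete type over $Ac$. By Lemma \ref{lem:chain}(i), the finite fibers are then singletons.

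By compactness and homogeneity, some $A$-definable $D'\supseteq Q$ has no point strictly between two consecutive elements of $Q$. By Lemma \ref{lem:invariant}, we can choose $y\in Q$ so that $\tp(c/Ay)$ is the restriction of an $A$-invariant global type. The points of $Q$ at finite distance from $y$ lie in $\dcl(Ay)$, so they all have the same type over $Ac$.

Let $S\subseteq D'$ be an $Ac$-definable set that meets $Q$. The convex equivalence relation $(-\infty,z]\cap S=(-\infty,z']\cap S$ is proper, by Lemma \ref{lem:free}. By Proposition \ref{prop:descent}, each of its classes has finite intersection with $Q$. So $S$ meets $(y,z]$ for some $z\in Q$ at finite distance from $y$. By the choice of $D'$, it meets this interval in a point of $Q$, and therefore $y\in S$. As $S$ was arbitrary, every point of $Q$ realizes $\tp(y/Ac)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $Q$ is finite, it is a singleton, and $m=0$ works. Assume that $Q$ is infinite. All inclusions between equivalence relations below refer to their restrictions to $Q$.

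Fix $d'\in Q\smallsetminus\{d\}$. Let $\mathcal U$ be the set of $A$-definable convex equivalence relations on $D$ that relate $d$ to $d'$, and let $A'=A\cup\{[d]_G\mid G\in\mathcal U\}$. The set $\mathcal U$ is a chain, and $[d]_{G'}\in\dcl(A,[d]_G)$ whenever $G\subseteq G'$. The locus of $\tp(d/A')$ is
\[Q'=Q\cap\bigcap_{G\in\mathcal U}[d]_G.\]
It contains $d'$, so it is infinite. The hypothesis of the theorem persists over $A'$. Proposition \ref{prop:upper} gives an $A'$-definable convex equivalence relation $K$ on $D$, not full on $Q'$, together with $i$, $Z$ and $g$ witnessing that $x_i$ governs $Q'/K$.

For some $G\in\mathcal U$ we have $K=K_{[d]_G}$, where $(K_e)$ is an $A$-definable family of convex equivalence relations on $D$. Define
\[F(y,y')\iff G(y,y')\wedge K_{[y]_G}(y,y').\]
This is an $A$-definable convex equivalence relation, and it agrees with $K$ on $Q'$. In particular $F\notin\mathcal U$, so $F$ does not relate $d$ to $d'$.

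Conditions (G1) and (G2), and the requirement that $g(y)$ be an initial part, are universal first-order conditions on points of $Q'$. By compactness they hold on $Q\cap[d]_{F'}$ for some $F'\in\mathcal U$. We may also assume that $Z$ and $g$ are definable over $A$, $a_{<i}$ and $[d]_{F'}$. Thus $d'\in[d]_{F'}\smallsetminus[d]_F$, and the layer between $F$ and $F'$ is governed by $x_i$.

Now let $d'$ vary. By compactness, finitely many of the sets $[d]_{F'}\smallsetminus[d]_F$ so obtained cover $Q\smallsetminus\{d\}$. We build the chain from the top, starting with the full relation. Suppose that the last relation chosen, $G$, is not equality on $Q$. The pairs $(F,F')$ in the cover with $F\subsetneq G$ already cover $(Q\cap[d]_G)\smallsetminus\{d\}$. Choose one of them with $F'$ largest. Then $F\subsetneq G\subseteq F'$, so the layer between $F$ and $G$ is governed by a variable, with the same $Z$ and $g$. Take $F$ as the next relation. After finitely many steps we reach equality.
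\end{proof}

\begin{Remark}\label{rem:one}
Let $n=1$, and let $L/F$ be a layer governed without reversals. The slice $Z$ contains every $x\models p$ with $f(x)\in L$. Let $x,x'$ be two such realizations with $[f(x)]_F<[f(x')]_F$. Choose $\sigma\in\Aut_A(\Mon)$ with $\sigma(x)=x'$, and put $y_k=f(\sigma^k(x))$. By (G2), $x\in g(y_0)\subseteq Z(y_2)$, while $\sigma^3(x)\notin Z(y_2)$. Hence $x<_1\sigma^3(x)$, and so $x<_1x'$.

Thus $f$ is monotone modulo $F_j$ on the preimage of each $F_{j+1}$-class, in a direction that depends only on $j$. Reversing $D$ inside the classes at which the direction changes makes $f$ increasing. This is \cite[Theorem 1(ii)]{MT}, and pulling the relations back along $f$ gives part (i) of that theorem.
\end{Remark}

\begin{Example}
The parameters $a_{<i}$ cannot be omitted, even in an o-minimal theory. In the theory of $(\mathbb R,<,x+y-z)$, let $a_1<a_2$, let $D$ be the imaginary sort of differences, and let $f(x)=x_2-x_1$. There is one layer, and $x_2$ governs it through $y\mapsto(-\infty,a_1+y]$. Translations fix $D$ pointwise and act transitively on the line. So no nonconstant map from $Q$ to the cuts of the line is $\emptyset$-definable.
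\end{Example}

\begin{proof}[Proof of Theorem \ref{T4}]
Assume that $y<y'$. Let $i\leqslant n+1$ be largest such that there are $\sigma\in\Aut_A(\Mon)$ and $b\models p$ with $\sigma(y)=y'$, $f(b)\in[y,y']$ and $\sigma(b_{<i})=b_{<i}$. Such a $\sigma$ fixes no point of $[y,y']$, so $i\leqslant n$. Put $c=b_{<i}$, $y_k=\sigma^k(y)$ and $N=Ac\cup\{y_k\mid k\in\mathbb Z\}$. We compare $i$-th coordinates in the conjugate of $(X_i,<_i)$ defined over $Ac$. Let
\[\Pi_k=\{x_i\mid x\models p,\ x_{<i}=c,\ f(x)\in[y_k,y_{k+1}]\}.\]
This set is nonempty and type-definable over $N$. Let $r_k$ be the largest type over $N$ realized in it, so that $\sigma(r_k)=r_{k+1}$.

If $r_0=r_1$, then $\sigma{\restriction}N$ extends to an automorphism fixing a realization of $r_0$, contrary to the maximality of $i$. So $(r_k)$ is strictly monotone. We may assume that it increases; otherwise reverse $D$, interchange $y$ and $y'$, and invert $\sigma$.

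Let $t\models r_0$, so that $\Pi_{-1}<t$. By compactness there is an $Ac$-definable set $Z$, containing all realizations of $p$ that begin with $c$, such that $x\in Z$ and $f(x)\in[y_{-1},y]$ imply $x_i<t$. Applying negative powers of $\sigma$, we get the same implication for every interval $[y_{-k},y]$ with $k\geqslant1$.

Let $N'=N\cup\{\sigma^k(t)\mid k\in\mathbb Z\}$. The accumulation points of the sequence $\tp(\sigma^{-k}(b)/N')$, as $k\to\infty$, form a nonempty closed $\sigma$-invariant set. By Lemma \ref{lem:invariant}, $\sigma$ fixes one of them. Realize it by $b^*$, and put $y^*=f(b^*)$ and $B=Acy^*$. Then $\sigma{\restriction}N'$ extends to an automorphism fixing $y^*$, so $y\equiv_By'$. Moreover $y^*\leqslant y$, and the implication above holds for $[y^*,y]$.

Let $g(z)$ be the initial part generated by $\{x_i\mid x\in Z,\ y^*\leqslant f(x)\leqslant z\}$. This is a $B$-definable monotone map, and $t\in g(y')\smallsetminus g(y)$.
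\end{proof}

\section{Interleaved orders and weakly quasi-o-minimal theories}\label{S6}

The counterexample is a definable version of the classical order obtained by interleaving the digits of two numbers, known as the Morton order.

\begin{proof}[Proof of Theorem \ref{T2}]
By Remark \ref{rem:ramsey}, there are $B_0\supseteq A$, $b\models r_0$, a $B_0$-definable chain $(E_\gamma)$ and a $B_0b$-indiscernible sequence $(\gamma_k\mid k\in\mathbb Q)$ with the following property. For $B=B_0\bar\gamma$, the relations $E_{\gamma_k}$ increase strictly on the locus $R$ of $\tp(b/B)$.

We first make the chain convex. The relation $E_{\gamma_k}$ is convex on the locus of $\tp(b/B_0\gamma_k)$, and that locus is convex in the locus of $\tp(b/B_0)$. By compactness there is a $B_0$-definable $Y\subseteq X$ containing $b$ such that every point of $Y$ between two $E_{\gamma_k}$-equivalent points of $R$ is equivalent to them. By indiscernibility, one $Y$ works for all $k$. Replace each $E_\gamma$ by the relation on $Y$ whose classes are the convex components of the old classes. This leaves the $E_{\gamma_k}$ unchanged on $R$. Write $[x]_k$ for the $E_{\gamma_k}$-class of $x$ in $Y$.

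Let $D=Y^2$. For distinct $x,x'\in D$, define $x\prec x'$ as follows. If $x_1=x_1'$, or if some $E_\gamma$ relates $x_1$ to $x_1'$ but not $x_2$ to $x_2'$, compare $x_2$ with $x_2'$. Otherwise compare $x_1$ with $x_1'$. On any finite subset of $D$ this is the lexicographic comparison of the sequences
\[([x_1]_{E^1},[x_2]_{E^1},\dots,[x_1]_{E^l},[x_2]_{E^l},x_1,x_2),\]
where $E^1\supseteq\dots\supseteq E^l$ is any sufficiently large finite part of the chain. Hence $\prec$ is a linear order, and every \emph{$k$-box} $[x_1]_k\times[x_2]_k$ is convex.

Let $a_1\in R$, let $a_2$ be right generic in $R$ over $a_1$, and let $Q$ be the locus of $\tp(a/B)$. The right generic elements of $R$ over any set form a union of $E_{\gamma_k}$-classes of $R$. Otherwise the first class that they meet would be invariant over that set, and so would contain all of them, although it is bounded in $R$. The same holds on the left. By the symmetry in Fact \ref{fact}(c), $([a_1]_k\times[a_2]_k)\cap R^2\subseteq Q$ for every $k$.

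Let $G_k$ be the relation of lying in the same $k$-box. The $G_k$ increase strictly on $Q$. Suppose that $F_0,\dots,F_m$ are as in Theorem \ref{T1}. By Lemma \ref{lem:chain}(i), infinitely many $G_k$ lie between two consecutive relations $F=F_j$ and $F'=F_{j+1}$. After renumbering,
\begin{equation}\label{eq:four}
F\subseteq G_1\subsetneq G_2\subsetneq G_3\subsetneq G_4\subseteq F'\quad\text{on }Q.
\end{equation}
Put $L=[a]_{F'}\cap Q$, and let $Z$ and $g$ witness that $x_i$ governs $L/F$. The argument below is unaffected by reversals. Any 2-box that meets $L$ contains points $y_0\prec y_1\prec y_2\prec y_3$ of $L$ in distinct $F$-classes. By (G1) and (G2), $g(y_0)\subsetneq g(y_1)\subseteq Z(y_3)$. We obtain a contradiction by finding such a box for which $Z(y_3)\subseteq g(y_0)$.

If $i=2$, take the box $[b']_2\times[a_2]_2$ with $b'\in(R\cap[a_1]_3)\smallsetminus[a_1]_2$. It is convex and disjoint from $Z$, so $Z(y_3)=Z(y_0)\subseteq g(y_0)$.

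If $i=1$, then $Z\supseteq L$. Take the box $[a_1]_2\times[a_2]_2$, and choose $b'\in R\cap[a_2]_4$ below $[a_2]_3$. For every $x_1\in R\cap[a_1]_3$ we have $(x_1,b')\in Z$ and $(x_1,b')\prec y_0$. So $g(y_0)\supseteq Z(y_0)\supseteq R\cap[a_1]_3$. This last set has points on both sides of $[a_1]_2$. Hence $g(y_0)$ contains every point of $[a_1]_2$ in the first projection of $Z$. Since the box is convex, $Z(y_3)\smallsetminus Z(y_0)\subseteq[a_1]_2$. Again $Z(y_3)\subseteq g(y_0)$.
\end{proof}

From now on, $T$ is weakly quasi-o-minimal. Every complete 1-type is then weakly o-minimal with respect to the order of $M$ \cite[Remark 3.3(c)]{MT}. An $A$-definable suborder of an order that is lexicographic over $A$ is again lexicographic over $A$, and so is every finite $A$-definable order.

\begin{Lemma}\label{lem:glue}
If an $A$-definable linear order $D$ is the union of two $A$-definable suborders $D_1,D_2$ that are lexicographic over $A$, then $D$ is lexicographic over $A$.
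\end{Lemma}
\begin{proof}
Let $F_0,\dots,F_m$ be a witnessing chain on $D_1$. Partition $D$ into the convex hulls of the $F_j$-classes and the convex components of what remains; call the latter \emph{gaps}. This gives $A$-definable convex equivalence relations $\tilde F_0\subseteq\dots\subseteq\tilde F_m$ on $D$. The last has at most three classes. The classes of $\tilde F_0$ are points or convex subsets of $D_2$, so we can continue the chain downwards using the chain of $D_2$. It remains to deal with the steps from $\tilde F_j$ to $\tilde F_{j+1}$.

A gap of $\tilde F_{j+1}$ is a single $\tilde F_j$-class. Now consider the hull of an $F_{j+1}$-class $C$, taken modulo $\tilde F_j$. It consists of $L=C/F_j$ and some gaps, and any two gaps are separated by a point of $L$. Within this order, merge each gap with its immediate predecessor if it has one, and otherwise with its immediate successor if it has one. This defines an intermediate $A$-definable convex equivalence relation, each of whose classes contains at most three $\tilde F_j$-classes.

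In the resulting quotient, infinitely many points of $L$ lie between an unmerged gap and any other point. So if $g:L\to\overline M$ is strictly increasing, then $z\mapsto\bigcup_{\ell\leqslant z}g(\ell)$, with $\ell$ ranging over $L$, is strictly increasing on the quotient. For decreasing $g$, use $\ell\geqslant z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1)$\Rightarrow$(2) Every $d\in D$ has the form $f(a)$, where $f$ is $A$-definable and $a$ is a tuple from $M$. Apply Theorem \ref{T1} with $X_i=M$. By (G1), each layer of $\tp(d/A)$ has a definable strictly monotone map into $\overline M$.

By compactness there is an $A$-definable $D'\ni d$ on which the $F_j$ increase from equality to the full relation, and such that these maps are strictly monotone on $([d]_{F_{j+1}}\cap D')/F_j$. The existence of parameters for which the same formulas give such maps at $y$, in place of $d$, is an $A$-definable condition on $y$. The points of $D'$ that satisfy it form an order that contains $d$ and is lexicographic over $A$. Finitely many such sets cover $D$, and Lemma \ref{lem:glue} applies.

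(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1) Suppose that some 1-type is valued. Take $(D,\prec)$, $B$ and $R$ from the proof of Theorem \ref{T2}, and suppose that $D$ is lexicographic over some $B'\supseteq B$. The right generic elements of $R$ over $B'$ form a union of $E_{\gamma_k}$-classes of $R$. Replacing $R$ by this set, we may assume that $B'=B$. Choose $a$ and $Q$ as before. We again obtain \eqref{eq:four}, and now there is a definable strictly monotone map $g:[a]_{F'}/F\to\overline M$.

Let $\lambda=|S_1(T)|+\aleph_0$. Choose an increasing sequence $(u_\alpha\mid\alpha<\lambda^{++})$ in $R\cap[a_1]_4$ whose terms lie in distinct $E_{\gamma_3}$-classes. Choose $(b_\beta\mid\beta<\lambda^+)$ in $R\cap[a_2]_3$ with terms in distinct $E_{\gamma_2}$-classes. The boxes $C_{\alpha\beta}=[u_\alpha]_2\times[b_\beta]_2$ are disjoint, and $C_{\alpha\beta}\prec C_{\alpha'\beta'}$ whenever $\alpha<\alpha'$. Each contains $F$-inequivalent points $y,y'$ of $[a]_{F'}$. Choose $z_{\alpha\beta}\in M$ in the symmetric difference of $g(y)$ and $g(y')$.

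Let $M_\beta$ be the union of the symmetric differences of $g(y)$ and $g(y')$, over all $y,y'\in[a]_{F'}$ that lie in a common box of the form $[x]_2\times[b_\beta]_2$. This is a definable subset of $M$. Since $g$ is monotone, the points $z_{\alpha\beta}$ are ordered like their boxes, or in reverse, and $z_{\alpha\beta'}\in M_\beta$ if and only if $\beta'=\beta$.

By the pigeonhole principle, there are $\beta\neq\beta'$ and $r\in S_1(T)$ such that $z_{\alpha\beta}$ and $z_{\alpha\beta'}$ both realize $r$ for infinitely many $\alpha$. Then $M_\beta\cap r(\Mon)$ has infinitely many convex components. This contradicts the weak o-minimality of $r$.
\end{proof}

\begin{Corollary}\label{cor:choice}
Suppose that no type in $S_1(T)$ is valued, and that every nonempty definable subset of $M$ contains a point definable over its canonical parameter. Then every $A$-definable linear order in $\Mon^{eq}$ has an $A$-definable embedding into a finite lexicographic product of copies of $\overline M$ and its reverse.
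\end{Corollary}
\begin{proof}
Take the chain given by Theorem \ref{T3}. The parameters for which a given formula defines a strictly monotone map on $[y]_{F_{j+1}}/F_j$ form a set definable over $A$ and $[y]_{F_{j+1}}$. By the choice assumption, applied one coordinate at a time, such a set contains a point definable over $A$ and $[y]_{F_{j+1}}$ whenever it is nonempty. By compactness we obtain $A$-definable maps $g_j:D\to\overline M$ that induce a strictly monotone map on every $[y]_{F_{j+1}}/F_j$.

Assign two coordinates to each $j$, one in $\overline M$ and one in its reverse. Put $g_j(y)$ in the coordinate that matches the direction of $g_j$ on $[y]_{F_{j+1}}$, and put $\emptyset$ in the other. Listing these coordinates from $j=m-1$ down to $j=0$ gives the embedding.
\end{proof}

\end{document}
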